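\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\mathbf{F}}

\title{On the damping of massive Vlasov fields around a Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long time behavior of a collisionless gas of massive particles outside a Schwarzschild black hole of mass $M$, for smooth compactly supported data and with no restriction on the orbits. We prove that the energy-momentum tensor converges pointwise to a stationary state at an algebraic rate. For $r\leq 4M$ we compute the leading term, which is of order $t^{-5/3}$. For $r>4M$ and spherically symmetric data, we show that the leading term is $t^{-1}$ times a periodic function, produced by the orbit of shortest radial period through the observer. The damping is therefore in general not integrable in time, and it does not improve with the regularity of the data.
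\end{abstract}

\section{Introduction}

This paper deals with the Vlasov equation for massive particles on the exterior of a Schwarzschild black hole. It is the equation obeyed by the matter when the Einstein--Vlasov system is linearized at the Schwarzschild solution. Its decay properties are thus the starting point for the stability of the black hole in the presence of massive collisionless matter, a problem discussed for instance in \cite{HS}.

We give mass one to the black hole and to the particles, so that the metric is
$$
-(1-2/r)\,\dd t^2+(1-2/r)^{-1}\dd r^2+r^2 g_{\mathbb S^2},\qquad r>2.
$$
At a point $x$ of space with radius $r$, a four-velocity $p$ is described by its radial component $w$, the modulus $L$ of its angular momentum, and the direction $\alpha\in\R/2\pi\Z$ of its tangential part. The energy $E>0$ is given by
\begin{equation}\label{Q}
r^3w^2=Q(r):=(E^2-1)r^3+2r^2-L^2r+2L^2 .
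\end{equation}
The energy and the angular momentum vector are conserved along geodesics. If $\varphi$ is the angle in the plane of motion, then
\begin{equation}\label{flow}
\frac{\dd r}{\dd t}=\Big(1-\frac2r\Big)\frac wE,\qquad
\frac{\dd \varphi}{\dd t}=\Big(1-\frac2r\Big)\frac L{Er^2}.
\end{equation}
Let $\psi_t$ be the geodesic flow, parametrized by $t$. The solution of the Vlasov equation with datum $f_0$ is $f(t)=f_0\circ\psi_{-t}$. Throughout, $f_0$ is smooth with compact support in $\{(x,p):r>2\}$. We are interested in the moments
\begin{equation}\label{moment}
I(t,x)=\int \chi(x,p)f(t,x,p)\,\dd\mu_x(p),\qquad
\dd\mu_x=\frac{L\,\dd L\,\dd w\,\dd\alpha}{r^2E}=\frac{L\,\dd L\,\dd E\,\dd\alpha}{r^2|w|},
\end{equation}
where $\chi$ is smooth, and the last expression holds on each half $\pm w>0$. They include the components of the particle current and of the energy-momentum tensor. The energy density $\rho$ corresponds to $\chi=E^2/(1-2/r)$.

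For massless particles the moments decay to zero, see \cite{ABJ,Big}. Massive particles differ in that an open set of them stays forever on bound orbits, and two parts of phase space have been studied separately. For data carried by the closure of the set of geodesics that plunge or escape, Velozo Ruiz \cite{VR} proved decay at the rate $t^{-1/3}$ in bounded regions, together with estimates near infinity. For data carried by bound orbits, Rioseco and Sarbach \cite{RS1,RS2} used action-angle variables to show that smeared observables converge, on Kerr as well as on Schwarzschild. To our knowledge, no rate was known for general data, and the true size of the moments at late times was not known even in spherical symmetry.

Much more is available for the Newtonian analogue, where the black hole is replaced by a point mass. Chaturvedi and Luk \cite{CL} and Had\v zi\'c and Schrecker \cite{HS} obtain, in spherical symmetry and under support conditions, rates that become arbitrarily fast as the regularity increases; see also \cite{HRSS}. The relativistic flow has features that are absent there. The bound orbits end at a separatrix made of homoclinic orbits, and this separatrix degenerates at the innermost stable circular orbit $r=6$.

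We follow the strategy that Faou, Horsin and Rousset \cite{FHR} developed for the pendulum flow in the Vlasov-HMF model. One writes the flow in explicit action-angle variables, checks that the frequency is nondegenerate, and integrates by parts in the action. Their key observation is that the separatrix is harmless, because the derivative of the frequency blows up fast enough to absorb the singularities of the change of variables. The rate is then decided by one distinguished orbit, which for the pendulum is the stable equilibrium.

We show that this picture holds on Schwarzschild, with a different distinguished orbit. Among the bound orbits through a given radius $R>4$, exactly one has the shortest radial period. It creates a tail of order $t^{-1}$ (Theorem \ref{thouter}), so that the Newtonian gain of decay from regularity is lost. For $R\le4$ there are no bound orbits, and the tail is of order $t^{-5/3}$ (Theorem \ref{thinner}). The latter exponent is that of the fallback law of Rees and Phinney \cite{Rees,Phi}. That critical points of frequencies cause algebraic damping was predicted by formal arguments in \cite{BY}.

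Theorem \ref{thinner} needs no symmetry, while Theorem \ref{thouter} concerns spherically symmetric data or spherical means. For arbitrary data in $r>4$ we prove an algebraic rate (Theorem \ref{thdecay}), but we do not determine the best exponent. We do not study the horizon itself, nor the limit $r\to\infty$.

\section{Statements of the main results}

\subsection{Damping in action-angle variables}

We call a geodesic \emph{bound} if $r$ oscillates between two simple roots of $Q$, or if it is a stable circular orbit. The parametrization of such orbits by their turning points is classical \cite{Darwin}. We use it in a form that stays regular at the circular orbits.

\begin{proposition}\label{propaa}
The radial motions of bound geodesics are in bijection with the pairs of turning points $r_1\ge r_2>0$ such that
\begin{equation}\label{domain}
1/r_1+2/r_2<1/2 .
\end{equation}
For such a pair, set
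$$
c=\frac{r_1+r_2}2,\qquad q=r_1r_2,\qquad r_3=\frac{2q}{q-4c},\qquad a=c+\frac{r_3}2,\qquad \delta=r_2-r_3 .
$$
Then $r_2>4$, $r_3>2$, $\delta>0$, $a>9$, $E^2=1-1/a$ and $L^2=qr_3/(2a)<r_2^2$. The points of the radial orbit are
\begin{equation}\label{rw}
r=c-\operatorname{Re}z,\qquad w=\operatorname{Im}z\,\sqrt{\frac{r-r_3}{ar^3}},\qquad |z|=\frac{r_1-r_2}2,
\end{equation}
and the flow acts by $z\mapsto ze^{i\eta}$, with
\begin{equation}\label{nu}
\frac{\dd t}{\dd\eta}=\nu:=\frac{\sqrt{a-1}\;r^{5/2}}{(r-2)\sqrt{r-r_3}} .
\end{equation}
At a fixed radius $R>4$, the pairs $(w,L)$ of bound geodesics are parametrized by the set $D_R$ of all $z=X+iY$ for which $r_1=R+X+|z|$ and $r_2=R+X-|z|$ are positive and satisfy \eqref{domain}. On $D_R$,
\begin{equation}\label{J}
\frac{2\pi L\,\dd L\,\dd w}{R^2E}=J\,\dd X\dd Y,\qquad
J=\frac{\pi r_3(r_1-r_3)(r_2-r_3)}{2Ea^{5/2}q\sqrt{R(R-r_3)}} .
\end{equation}
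\end{proposition}

The separatrix corresponds to $\delta=0$, and the parabolic limit $E=1$ to $r_1=\infty$. Let $T=\int_0^{2\pi}\nu\,\dd\eta$ be the radial period and $\Phi$ the increment of $\varphi$ during one period. For a bound $(x,p)$, let $\bF(\theta_1,\theta_2;x,p)$ be the value of $f_0$ at the point $\psi_{-T\theta_1}(x,p)$, rotated in its plane of motion by the angle $\Phi\theta_1-2\pi\theta_2$. This function is $1$-periodic in $\theta_1$ and $\theta_2$, and
\begin{equation}\label{torus}
f(t,x,p)=\bF\Big(\frac tT,\frac{t\Phi}{2\pi T};x,p\Big).
\end{equation}
We define $f_\infty$ to be the mean of $\bF$ in $(\theta_1,\theta_2)$ on bound geodesics, and zero elsewhere. It is a bounded stationary solution. We denote by $I_\infty(x)$ and $\rho_\infty(x)$ its moment and its energy density.

\begin{theorem}[Dispersive effect of the geodesic flow]\label{thdecay}
For every compact set $K_0\subset(2,\infty)$ there is $\gamma>0$ with the following property. For all $f_0$ and $\chi$ there is $C$ such that
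$$
\sup_{r(x)\in K_0}|I(t,x)-I_\infty(x)|\le Ct^{-\gamma},\qquad t\ge1 .
$$
\end{theorem}

\subsection{Late-time tails}

Consider a point $(x,p)$ with $E=1$, $w<0$ and $L<4$. Its geodesic comes from infinity along a limiting direction. Let $p^\sharp(s)$ be the geodesic with $E=1$ and the same angular momentum vector that goes to infinity in this direction, parametrized by Schwarzschild time. We set
$$
\mathcal N(x,p)=\int_\R f_0(p^\sharp(s))\,\dd s .
$$

\begin{theorem}[Inner tail]\label{thinner}
Let $x$ have radius $R\in(2,4]$. Then $I_\infty(x)=0$ and
$$
\lim_{t\to\infty}t^{5/3}I(t,x)=\frac{(2\pi)^{2/3}}3\int_0^{2\pi}\!\!\int_0^4
\frac{\chi\,\mathcal N}{R^2|w|}\bigg|_{E=1,\ w<0}L\,\dd L\,\dd\alpha .
$$
\end{theorem}

Now let $R>4$. By Proposition \ref{propmin} below, $T$ has a unique critical point $z_R$ in $D_R$, which is a nondegenerate minimum. Let $\Gamma_R$ be the corresponding radial orbit, and $(0,L_R)$ the corresponding value of $(w,L)$. We put
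$$
\kappa_R=\frac{2\pi\,TJ}{\sqrt{\det\nabla_z^2T}}\bigg|_{z=z_R}>0,
$$
and we write $\bar\chi(w,L)$ for the mean of $\chi(x,\cdot)$ in $\alpha$.

\begin{theorem}[Outer tail]\label{thouter}
Assume that $f_0=f_0(r,w,L)$ is spherically symmetric, and let $x$ have radius $R>4$. Let $\Psi_R$ be the periodic primitive with mean zero of the $T(z_R)$-periodic function
$$
t\mapsto f(t,R,0,L_R)-f_\infty(R,0,L_R).
$$
Then, as $t\to\infty$,
$$
I(t,x)=I_\infty(x)+\kappa_R\,\bar\chi(0,L_R)\,\frac{\Psi_R(t)}t+o\Big(\frac1t\Big).
$$
\end{theorem}

The flow commutes with rotations. Hence, for arbitrary data and rotation invariant $\chi$, Theorem \ref{thouter} describes the mean of $I$ over the sphere $r=R$. Both exponents are optimal:

\begin{corollary}\label{corsharp}
Let $f_0\ge0$ be spherically symmetric.
\begin{itemize}
\item[i)] If $R\le4$ and $f_0$ does not vanish identically on $\{E=1,\ w>0,\ L<4\}$, then $t^{5/3}\rho(t,x)$ has a positive limit.
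\item[ii)] If $R>4$ and $f_0$ is not constant on $\Gamma_R$, then
$$
0<\limsup_{t\to\infty}t\,|\rho(t,x)-\rho_\infty(x)|<\infty,\qquad \int_1^\infty|\rho(t,x)-\rho_\infty(x)|\,\dd t=\infty .
$$
For $R\neq8$, this applies to an open and dense set of such data, and to some data supported in an arbitrarily small neighborhood of a point of $\Gamma_R$.
\end{itemize}
\end{corollary}

\subsection{About the frequencies}

The pendulum has a monotone frequency on each chart. Here this is false, and we use the next two results instead.

\begin{proposition}\label{propmin}
Let $R>4$. The function $T$ is smooth on $D_R$, and its sublevel sets are compact. It has exactly one critical point $z_R$. This point is real, and it is a nondegenerate minimum. The orbit $\Gamma_R$ is circular if and only if $R=8$.
\end{proposition}

In a Kepler potential the period increases with the speed at a given radius. Its minimum is thus reached at $L=0$, which is excluded when $L$ is bounded below as in \cite{HS}. On Schwarzschild, the period is infinite on the separatrix, and this forces the minimum into the interior.

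Without symmetry the second frequency $\Phi/T$ also matters. The Jacobian of the two frequencies is known to vanish along a curve \cite{WBS}, so we rely on a weaker form of nondegeneracy.

\begin{proposition}\label{propsub}
View $T$ and $\Phi$ as functions of $(E,L)$, on the set of bound orbits with $L\le L_1$. Then $-\partial_LT$ is bounded below by a positive constant. Moreover, with $\Xi=\partial_L\Phi/\partial_LT$, there are $C,\gamma_0>0$ such that the set $\{|\partial_L\Xi|\le h\}$ has area at most $Ch^{\gamma_0}$ for all $h\in(0,1)$.
\end{proposition}

\subsection{Organization}

Section \ref{secinner} treats the geodesics that are not bound and proves Theorem \ref{thinner}. Theorem \ref{thdecay} is proved in Section \ref{secdecay}. In Section \ref{secouter} we prove Theorem \ref{thouter} and Corollary \ref{corsharp}, assuming an estimate near the boundary of $D_R$. Section \ref{secfreq} is devoted to Propositions \ref{propmin} and \ref{propsub}. Section \ref{secaa} constructs the action-angle variables and proves the boundary estimate.

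We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $f_0$, $\chi$ and the radius (or the compact set of radii) under consideration. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

\section{Proof of the inner tail Theorem \ref{thinner}}\label{secinner}

On the support of $f$, the energy lies in a compact subset of $(0,\infty)$, and $L\le L_1$ for some $L_1$. We restrict all integrals to this set. Fix $K=[r_-,r_+]$ containing the radii of the support of $f_0$, with $2<r_-<3$ and $r_+$ large in terms of $L_1$. Let $x$ have radius $R\in K$. The estimates of this section are uniform in such $x$.

The discriminant of the cubic $Q$ is
\begin{equation}\label{disc}
\Delta=4L^2\big(-\eps L^4+(1+18\eps-27\eps^2)L^2-16\big),\qquad \eps=1-E^2 .
\end{equation}

\begin{lemma}\label{lemdisc}
For $h>0$, for fixed $E$, and for every Borel set $S$ of values of $L$, we have
$$
\int_K\frac{\dd r}{\sqrt{|Q|}}\lesssim|\Delta|^{-1/8},\qquad
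\mu_x(|\Delta|\le h)\lesssim h^{1/4},\qquad
\int_S\frac{L\,\dd L}{|w|}\lesssim\Big(\int_SL\,\dd L\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
The quantity $|\Delta|^{1/6}\int_\R|Q|^{-2/3}\dd r$ is invariant under the action of $GL_2(\R)$ on binary cubic forms (see \cite{Bean}). The forms with $\Delta\ne0$ make up two orbits, and the quantity is finite on each. H\"older's inequality gives the first bound.

At fixed $R$ and $L$, $\Delta$ is a quartic polynomial in $w$ with leading coefficient $-108L^4$. So the set of $w$ with $|\Delta|\le h$ has length $O(h^{1/4}/L)$, which gives the second bound. The third holds because $w^2$ is an affine function of $L^2$, with slope $-(R-2)/R^3$.
\end{proof}

We call \emph{excursion} a piece of geodesic that leaves $\{r\le r_+\}$ and comes back.

\begin{lemma}\label{lemexc}
An excursion has $E<1$. With $a=1/\eps$, its duration is $T_0(a)+O(1)$, where
$$
T_0(a)=2\pi\sqrt{a-1}\,(a+2).
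$$
As $E\to1$, the remainder converges, uniformly in $L\le L_1$. The angle swept during the excursion converges uniformly to twice the angle swept between $r_+$ and $\infty$ when $E=1$.
\end{lemma}

\begin{proof}
If $E\ge1$, then $Q>0$ on $[r_+,\infty)$. So $E<1$, and there is a turning point $r_1>r_+$. The equation $Q(r_1)=0$ gives $\eps r_1=2+O(1/r_1)$. Therefore
$$
Q=\eps(r_1-r)(r^2-\sigma r+\varpi),\qquad \sigma=2a-r_1,\qquad \varpi=2aL^2/r_1,
$$
where $\sigma$ and $\varpi$ are bounded and converge as $a\to\infty$. For $r\ge r_+$, \eqref{flow} yields
$$
\Big|\frac{\dd t}{\dd r}\Big|=\sqrt{\frac{a-1}{r_1-r}}\,\Big(r^{1/2}+\big(2+\tfrac\sigma2\big)r^{-1/2}+O(r^{-3/2})\Big),\qquad
\Big|\frac{\dd\varphi}{\dd r}\Big|=\sqrt{\frac a{r_1-r}}\;O(r^{-3/2}).
$$
The integral of the two explicit terms over $(0,r_1)$ is $\pi\sqrt{a-1}\,(r_1/2+2+\sigma/2)=T_0/2$. Their integral over $(0,r_+)$ is bounded and converges, since $(a-1)/r_1\to1/2$. The terms $O(r^{-3/2})$ contribute $O(r_1^{-1/2})$ on $r>r_1/2$, and dominated convergence applies to them on $r_+<r<r_1/2$.
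\end{proof}

For later use we note that
\begin{equation}\label{rees}
\frac{\dd E}{\dd T_0}\sim\frac{(2\pi)^{2/3}}3\,T_0^{-5/3}\qquad\text{as }E\to1 .
\end{equation}

\begin{proposition}\label{propnb}
Let $A_t$ be the set of $p$ that are not bound and satisfy $f(t,x,p)\ne0$. For $t\ge1$ and $0<h<1$,
$$
\mu_x(A_t)\lesssim t^{-5/3},\qquad
\mu_x\big(A_t\cap\{|L-4|\le h\}\big)\lesssim t^{-2}+h^{3/8}t^{-5/3}.
$$
Moreover, outside a set of measure $O(t^{-2})$, every $p\in A_t$ has made an excursion during $[0,t]$.
\end{proposition}

\begin{proof}
We may assume that $t$ is large and $\Delta\ne0$. A geodesic that is not bound then has at most one turning point. By Lemma \ref{lemdisc}, it spends a time at most $C_0|\Delta|^{-1/8}$ in $K$. The set where this bound exceeds $t/2$ has measure $O(t^{-2})$, and we discard it.

The remaining geodesics leave $K$ during $[0,t]$ and come back. They cannot do so through $r_-$, because the effective potential $(1-2/r)(1+L^2/r^2)$ is increasing on $(2,3]$. So they make one excursion. As $\Delta$ is bounded, Lemma \ref{lemexc} gives
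$$
T_0(a)\asymp t,\qquad |t-T_0(a)|\lesssim|\Delta|^{-1/8}.
$$
Consider the part where $2^n\le|\Delta|^{-1/8}<2^{n+1}$, the integer $n$ being bounded below. By \eqref{rees}, $E$ lies in an interval of length $O(2^nt^{-5/3})$ close to $1$. For such $E$, the bracket in \eqref{disc} equals $-16$ at $L=0$, and its derivative in $L^2$ is close to $1$. Hence $L^2$ lies in a set of length $O(2^{-8n})$. By the last bound of Lemma \ref{lemdisc}, this part has measure $O(2^{-3n}t^{-5/3})$.

If in addition $|L-4|\le h$, the measure is $O\big(2^n\min(h^{1/2},2^{-4n})\,t^{-5/3}\big)$. We conclude by summing in $n$.
\end{proof}

This proposition uses only the support of $f_0$. It shows that the geodesics that are not bound contribute $O(t^{-5/3})$ to $I(t,x)$, at every radius.

\begin{proof}[Proof of Theorem \ref{thinner}]
Bound orbits stay in $r>4$. So $I_\infty(x)=0$, and $I(t,x)$ is an integral over $A_t$. Up to an error $O(t^{-2})$, we keep only the geodesics that have made an excursion. They reach $x$ with $w<0$, after crossing $r=4$ with $E<1$. As $Q(4)=32-64\eps-2L^2\geq0$, they have $L<4$.

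Fix $h>0$. The range $L>4-h$ contributes $O(t^{-2}+h^{3/8}t^{-5/3})$. For $L\le4-h$ and $E$ close to $1$, $Q$ is bounded below on $K$. The times and angles spent in $K$ are then continuous up to $E=1$. Let $p_E^\sharp(s)$ be the outgoing part of the geodesic, with $s=0$ at the crossing of $r_+$. Then
$$
f(t,x,p)=f_0\big(p_E^\sharp(T_0(a)-t+\tau)\big),
$$
where $\tau=\tau(E,L)$ has a limit as $E\to1$, by Lemma \ref{lemexc}. By the same lemma, $p_E^\sharp$ converges to $p^\sharp$ over $K$.

In \eqref{moment} we replace the variable $E$ by $T_0(a)-t$, which stays in a bounded interval. By \eqref{rees} and dominated convergence, $t^{5/3}$ times the contribution of $L\le4-h$ tends to the stated integral restricted to $L\le4-h$. Near $L=4$ we have $|\mathcal N|\lesssim(4-L)^{-1/8}$ and $|w|^{-1}\lesssim(4-L)^{-1/2}$, so the full integral converges absolutely. It remains to let $h\to0$.
\end{proof}

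\section{Proof of the dispersion Theorem \ref{thdecay}}\label{secdecay}

By Proposition \ref{propnb}, we only have to consider bound geodesics. They have $L\le\max K_0$, so the exponent $\gamma_0$ of Proposition \ref{propsub} depends only on $K_0$. In this section, $h$ is small and $C$ is an absolute exponent that may change from line to line.

(i) Let $G_h$ be the set of bound $p$ at $x$ such that
$$
\min\big(\Delta,\ 1-E^2,\ |w|,\ |\partial_L\Xi|\big)\ge h .
$$
By Lemma \ref{lemdisc}, Proposition \ref{propsub} and the Cauchy--Schwarz inequality in $E$, the other bound velocities have measure $O(h^{\gamma_1})$, where $\gamma_1=\min(1/4,\gamma_0/2)$. This also bounds their contribution to $I-I_\infty$.

Suppose that the first three quantities are at least $h/2$. Since $\Delta=a^{-4}\prod_{i<j}(r_i-r_j)^2$, the roots of $Q$ are $O(h^{-1})$ and their mutual distances are $\gtrsim h^C$. By \eqref{rw}, $|Y|\gtrsim h$. Fix $E$, $\alpha$ and the sign of $w$. Formulas \eqref{flow}, \eqref{rw} and \eqref{nu} then show that $T$, $\Phi$, $1/|w|$ and $\bF$ have derivatives of size $O(h^{-C})$ in $(L,\theta_1,\theta_2)$, up to any fixed order. The same holds for $\Xi$, because $|\partial_LT|\gtrsim1$.

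Consequently there is $N$ such that any interval of length $h^N$ in $L$ that meets $G_h$ is contained in $G_{h/2}$. We divide the $L$ axis into such intervals, and keep those that meet $G_h$.

(ii) On these intervals we expand \eqref{torus}:
$$
f-f_\infty=\sum_{(k,m)\ne0}\bF_{k,m}\,e^{it\omega},\qquad \omega=\frac{2\pi k+m\Phi}T .
$$
With $n=|k|+|m|$, we have $|\bF_{k,m}|+|\partial_L\bF_{k,m}|\lesssim h^{-C}n^{-10}$. We claim that
\begin{equation}\label{lower}
|\partial_L\omega|+|\partial_L^2\omega|\gtrsim h^C .
\end{equation}
For $m=0$ this follows from $|\partial_LT|\gtrsim1$. For $m\ne0$, differentiating $T\omega=2\pi k+m\Phi$ gives
$$
\omega+\frac T{\partial_LT}\,\partial_L\omega=m\,\Xi .
$$
Differentiating once more expresses $m\,\partial_L\Xi$ as a combination of $\partial_L\omega$ and $\partial_L^2\omega$ with coefficients $O(h^{-C})$. This proves \eqref{lower}.

(iii) The first three derivatives of $\omega$ are $O(nh^{-C})$. We can thus cut our intervals into $O(nh^{-C})$ pieces, on each of which either $|\partial_L\omega|\gtrsim h^C$ or $|\partial_L^2\omega|\gtrsim h^C$. In the first case we integrate by parts. In the second we use van der Corput's lemma \cite[Chapter VIII]{Stein}: if $|\omega''|\ge\lambda$ on an interval, then
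$$
\Big|\int Ae^{it\omega}\Big|\lesssim(t\lambda)^{-1/2}\Big(\sup|A|+\int|A'|\Big).
$$
The mode $(k,m)$ therefore contributes $O(n^{-8}h^{-C}t^{-1/2})$. Summing over the modes and integrating in $E$ and $\alpha$, we obtain
$$
|I(t,x)-I_\infty(x)|\lesssim t^{-5/3}+h^{\gamma_1}+h^{-C}t^{-1/2}.
$$
Taking for $h$ a small negative power of $t$ ends the proof. \qed

\section{Proofs of the outer tail Theorem \ref{thouter} and of Corollary \ref{corsharp}}\label{secouter}

For spherically symmetric data, $\bF$ depends only on $\theta_1$ and on $z\in D_R$. We write it
$$
F(\theta,z)=\sum_{k\in\Z}F_k(z)e^{2\pi ik\theta}.
$$
It is smooth on $\R/\Z\times D_R$, including at $z=0$. Indeed, $r_3$, $a$ and $L$ are smooth functions of
\begin{equation}\label{cq}
c=R+X,\qquad q=R^2+2RX-Y^2,
\end{equation}
and $\nu$ is smooth and positive. By \eqref{J} and Proposition \ref{propnb},
\begin{equation}\label{split}
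I(t,x)-I_\infty(x)=\int_{D_R}\bar\chi J\,\big(F(t/T,z)-F_0(z)\big)\,\dd X\dd Y+O(t^{-5/3}).
\end{equation}
The following result, proved in Section \ref{secaa}, says that the separatrix and the parabolic orbits do not contribute at order $t^{-1}$.

\begin{proposition}\label{propbdry}
There is $\zeta_0\in C_c^\infty(D_R)$, equal to $1$ near $z_R$, such that
$$
\int_{D_R}(1-\zeta_0)\,\bar\chi J\,\big(F(t/T,z)-F_0(z)\big)\,\dd X\dd Y=o(1/t).
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thouter}]
By Proposition \ref{propmin}, the phase $1/T$ has a single critical point. It is a nondegenerate maximum, with Hessian $-T^{-2}\nabla^2T$. For $k\ne0$, the stationary phase formula in two dimensions \cite[Theorem 7.7.5]{Hor} gives
$$
\int\zeta_0\bar\chi JF_k\,e^{2\pi ikt/T}\dd X\dd Y
=\frac{2\pi T^2\bar\chi J}{\sqrt{\det\nabla^2T}}\,\frac{F_k\,e^{2\pi ikt/T}}{2\pi ikt}\bigg|_{z=z_R}
+O\Big(\frac{\|F_k\|_{C^4(\operatorname{supp}\zeta_0)}}{k^2t^2}\Big).
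$$
The errors are summable in $k$. Moreover, at $z=z_R$,
$$
T\sum_{k\ne0}\frac{F_k\,e^{2\pi ikt/T}}{2\pi ik}=\Psi_R(t).
$$
We conclude with \eqref{split} and Proposition \ref{propbdry}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsharp}]
The weight $\chi$ defining $\rho$ is positive. In case i), $\mathcal N$ is nonnegative, and positive for an open set of $L<4$. In case ii), $\Psi_R$ is a nonzero continuous periodic function, which gives both assertions on $\rho-\rho_\infty$. For $R\ne8$, $\Gamma_R$ is a closed curve in the variables $(r,w,L)$ that is not reduced to a point, and the last statement follows.
\end{proof}

\section{Frequencies: Proofs of Propositions \ref{propmin} and \ref{propsub}}\label{secfreq}

\subsection{Proof of Proposition \ref{propmin}}

Smoothness follows from \eqref{nu} and \eqref{cq}. Since $\nu\ge\sqrt{a-1}\,r$, we have $T\gtrsim r_1^{3/2}$. When $r_1$ is bounded, $r-r_3\lesssim\delta+\eta^2$ with $\eta$ measured from the pericenter, so that $T\gtrsim\log(1/\delta)$ for small $\delta$. Thus the sublevel sets of $T$ are compact, and $T$ has a minimum.

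Let $\langle\cdot\rangle$ denote the mean in $\eta$. We have
$$
\frac\nu{\sqrt{a-1}}=r\Big(1-\frac2r\Big)^{-1}\Big(1-\frac{r_3}r\Big)^{-1/2}=r+2+\frac{r_3}2+\sum_{n\ge1}b_n(r_3)r^{-n},
$$
where the $b_n$ are polynomials with positive coefficients. As $\langle r\rangle=c$, it follows that
\begin{equation}\label{Tseries}
T=2\pi\sqrt{a-1}\;U,\qquad U=a+2+S,\qquad S=\sum_{n\ge1}b_n(r_3)\langle r^{-n}\rangle .
\end{equation}

(i) View $T$ as a function of $(c,q)$. At fixed $c$, both $r_3=2/(1-4c/q)$ and $a$ have negative derivative in $q$. The mean $\langle(c-|z|\cos\eta)^{-n}\rangle$ is a power series in $|z|^2=c^2-q$ with nonnegative coefficients. Hence $\partial_qT<0$. By \eqref{cq}, $\partial_YT=-2Y\partial_qT$. So every critical point is real, and at such a point $\partial_Y^2T>0$ and $\partial_X\partial_YT=0$.

(ii) On the real axis, the turning points are $R$ and $\xi=R+2X$, in some order, and $\xi$ ranges over a half-line. Primes will denote derivatives in $\xi$. The root
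$$
r_3=\Big(\frac12-\frac1R-\frac1\xi\Big)^{-1}
$$
is a power series in $1/\xi$ with positive coefficients. Passing from the eccentric to the true anomaly $u$ gives
$$
\langle r^{-n}\rangle=\frac1{\sqrt{R\xi}}\,\frac1{2\pi}\int_0^{2\pi}\Big(\frac{\cos^2(u/2)}R+\frac{\sin^2(u/2)}\xi\Big)^{n-1}\dd u .
$$
Therefore $S=\sum_{j\ge0}s_j\xi^{-j-1/2}$ with $s_j\ge0$, and
\begin{equation}\label{Sconvex}
S'<0,\qquad S''\ge\frac3{2\xi}|S'| .
\end{equation}
From $2a=R+\xi+r_3$ we also get $a'<1/2$, $a''>0$ and $2(a-1)>\xi$. In particular
$$
y:=\frac{a'}{2(a-1)}<\frac1{2\xi}.
$$
At a critical point, \eqref{Tseries} gives $U'=-yU$, that is $|S'|=a'+yU$. As $a'$ and $y$ have the same sign, both are positive, and $|S'|>yU$. Using \eqref{Sconvex}, we find
$$
(\log T)''=\frac{a''}{2(a-1)}-2y^2+\frac{a''+S''}U-y^2>\frac{3y}{2\xi}-3y^2>0 .
$$
Every critical point on the half-line is thus a nondegenerate minimum, and so there is only one.

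(iii) The point $z=0$ belongs to $D_R$ if and only if $R>6$. As $T$ is a smooth function of $(c,|z|^2)$, $\partial_XT(0)$ is the derivative at $c=R$ of the period of circular orbits. By \eqref{nu} this period is $2\pi c^2/\sqrt{c-6}$, and its only critical point is $c=8$. \qed

\subsection{Proof of Proposition \ref{propsub}}

The radial action $\oint w\,\dd r/(1-2/r)$ has derivatives $T$ in $E$ and $-\Phi$ in $L$. Hence
\begin{equation}\label{maxwell}
\partial_LT=-\partial_E\Phi,\qquad \Xi=-\partial_L\Phi/\partial_E\Phi ,
\end{equation}
and it is enough to study $\Phi$. With $u=1/r$ and $\eps=1-E^2\in(0,1/9)$, we have
$$
\Big(\frac{\dd u}{\dd\varphi}\Big)^2=2u^3-u^2+\frac{2u-\eps}{L^2}=2s^3(y^3-3y+2j),
$$
where
$$
u=\frac16+sy,\qquad s^2=\frac1{36}-\frac1{3L^2},\qquad 4s^3j=\frac{1/3-\eps}{L^2}-\frac1{54}.
$$
Our orbits have $0<s\le s_0$ for some $s_0<1/6$, and $-1\le j<1$. The substitution $y=2\cos((2\pi+\phi)/3)$ and the Mehler--Dirichlet formula \cite[14.12.1]{DLMF} give
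$$
\Phi=\frac{2\pi}{\sqrt{6s}}\,P(j),\qquad P(j)={}_2F_1\Big(\frac16,\frac56;1;\frac{1+j}2\Big).
$$
The function $P$ is analytic near $[-1,1)$, and its Taylor coefficients at $j=-1$ are positive. As $j\to1$, $P$ is asymptotic to a positive multiple of $-\log(1-j)$, and this relation may be differentiated twice \cite[15.8.10]{DLMF}. We compute
$$
\partial_Ej=\frac E{2s^3L^2},\qquad \partial_Ls=\frac1{3sL^3},\qquad \partial_Lj=-\frac{1/3-\eps+2sj}{2s^3L^3}.
$$
The first formula shows that $\partial_E\Phi\gtrsim1$, which is the first claim. By \eqref{maxwell},
$$
\Xi=\frac{1/3-\eps+2sH(j)}{EL},\qquad H=j+\frac P{6P'} .
$$
Here $H$ is analytic near $[-1,1)$. As $j\to1$, we have $H\to1$ and $H'=7/6-PP''/(6P'^2)\to-\infty$. Differentiating again,
$$
\Lambda:=s^2EL\,\partial_L\Xi=-\frac{s^2(1/3-\eps+2sH)}L+\frac{2sH}{3L^3}-\frac{1/3-\eps+2sj}{L^3}\,H' .
$$
Since $\eps<1/9$, there is $j_0<1$ such that $\Lambda\ge1$ on all our orbits with $j>j_0$.

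Now $L$ and $\eps$ are analytic functions of $(s,j)$ near the rectangle $[0,s_0]\times[-1,j_0]$, and so is $\Lambda$. At $s=0$, $\Lambda$ is a nonzero multiple of $H'$, so it does not vanish identically. By the Weierstrass preparation theorem and compactness, the set $\{|\Lambda|\le h\}$ has area $O(h^{\gamma_0})$ in this rectangle, for some $\gamma_0>0$. Finally $|\Lambda|\lesssim|\partial_L\Xi|$, the map $(s,j)\mapsto(E^2,L)$ is Lipschitz, and $E^2>8/9$. The second claim follows. \qed

\section{Action-angle variables}\label{secaa}

\subsection{Proof of Proposition \ref{propaa}}

We have $Q(2)=8E^2>0$. So for a bound geodesic, $Q$ has three roots $2<r_3<r_2\le r_1$ and a negative leading coefficient $-1/a$. By \eqref{Q}, the roots satisfy
$$
r_1+r_2+r_3=2a,\qquad r_1r_2r_3=2aL^2,\qquad \frac1{r_1}+\frac1{r_2}+\frac1{r_3}=\frac12 .
$$
The last relation gives the formula for $r_3$, and turns $r_3<r_2$ into \eqref{domain}. Conversely, these relations define $(E,L)$ from any pair satisfying \eqref{domain}. The inequality between arithmetic and harmonic means gives $a>9$.

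Since $aQ=(r_1-r)(r-r_2)(r-r_3)$ and $(r_1-r)(r-r_2)=(\operatorname{Im}z)^2$, we obtain \eqref{rw}. Then \eqref{nu} follows from \eqref{flow}, from $\dd r/\dd\eta=\operatorname{Im}z$, and from $E\sqrt a=\sqrt{a-1}$.

To compute $J$, let $u_i=1/r_i$. The second and third elementary symmetric functions of the $u_i$ are $L^{-2}$ and $\eps L^{-2}/2$. Their Jacobian with respect to $(u_1+u_2,u_1u_2)=(2c/q,1/q)$ is $(u_3-u_1)(u_3-u_2)$. This yields
$$
\dd(E^2)\,\dd(L^2)=\frac{r_3(r_1-r_3)(r_2-r_3)}{2a^3q}\,\dd c\,\dd q .
$$
At $r=R$, we have $\dd c\,\dd q=2|Y|\,\dd X\dd Y$ by \eqref{cq}, and $\dd(E^2)\dd(L^2)=2|w|\,\dd w\,\dd(L^2)$. Together with \eqref{rw}, this gives \eqref{J}. \qed

\subsection{Estimates near the boundary}

Fix $R>4$, and let $r_+>R$ bound the radii of the support of $f_0$. We use two zones, defined by large constants $N$ and $N'$. In each zone we specify coordinates, the density $m$ of $J\,\dd X\dd Y$ in these coordinates, a vector field $Z$, and a parametrization of the orbit by $\eta\in[-\pi,\pi]$, in which the observer sits at $\eta=\eta_0$. The field $Z$ always acts at fixed $\eta$ or at fixed $\theta$.

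\emph{Zone 1} is $\{r_1\le2N,\ T\ge N'\}$. We use the coordinates $(X,Y)$, so that $m=J$, and we take $Z=\partial_X$. The orbit is parametrized by $ze^{i\eta}$. Thus $\eta_0=0$ and
$$
r=R+X(1-\cos\eta)+Y\sin\eta .
$$
This zone contains the orbits near the innermost stable circular orbit when $R=6$.

\emph{Zone 2} is $\{r_1\ge N\}$. We treat each sign of $Y$ separately, in the coordinates $(r_1,r_2)$. As $Y^2=(r_1-R)(R-r_2)$,
$$
m=\frac{(r_1-r_2)\,J}{4\sqrt{(r_1-R)(R-r_2)}},\qquad\text{and we take}\qquad Z=r_1\partial_{r_1}-\beta(r_2)\partial_{r_2}.
$$
Here $0\le\beta\le1$ is smooth, equal to $1$ near $r_2=4$ and to $0$ near $r_2=R$. For large $N$, we have $\delta\gtrsim1$ wherever $\beta<1$, and $R-r_3\gtrsim1$. The orbit is parametrized by $|z|e^{i\eta}$. Thus
$$
r=r_2+(r_1-r_2)\sin^2\frac\eta2,\qquad \sin^2\frac{\eta_0}2=\frac{R-r_2}{r_1-r_2}.
$$

Let $\Psi(\theta,z)$ be the primitive in $\theta$ of $T(F-F_0)$ with mean zero, and let $\lambda=T/ZT$.

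\begin{lemma}\label{lemzones}
If $N$ and then $N'$ are large enough, then in both zones $ZT\ne0$, and
\begin{equation}\label{est1}
|Z\lambda|\lesssim\frac{|\lambda|}\delta,\qquad |Zm|\lesssim\frac m\delta,\qquad |Z\bar\chi|\lesssim\frac1\delta,\qquad |\Psi|+\delta|Z\Psi|\lesssim\delta^{-1/2}.
\end{equation}
Moreover,
\begin{equation}\label{est2}
m|\lambda|\lesssim\delta\quad\text{in Zone 1},\qquad m|\lambda|\lesssim\frac{\delta}{r_1^2\sqrt{R-r_2}}\quad\text{in Zone 2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $d=r-r_3\ge\delta$, and note that $\delta\le R$.

(i) \emph{The period.} In both zones, for $n=1,2$, we have $|Z^nr|\lesssim1+d$, $|Z^nr_3|\lesssim1$ and $|Z^na|\lesssim a$. By \eqref{nu},
\begin{equation}\label{Znu}
|Z^n\nu|\lesssim\nu\,(1+1/d)^n .
\end{equation}
We claim that
\begin{equation}\label{ZT}
|ZT|\gtrsim\int\nu\,(1+1/d)\,\dd\eta .
\end{equation}

In Zone 1 we have $\nu\asymp d^{-1/2}$, so $T\lesssim\delta^{-1/2}$, and $\delta$ is small when $N'$ is large. For $z\neq0$, the derivatives $Zr_1=1+X/|z|$ and $Zr_2=1-X/|z|$ are nonnegative with sum $2$. Since $\partial r_3/\partial r_i=-r_3^2/r_i^2$, we get $-Zr_3\gtrsim1$. Also $Zr\ge0$. Hence $-Z\log\nu\ge c_0/d-C$ for some $c_0>0$. Near the pericenter $\eta_p$ we have $d\lesssim\delta+(\eta-\eta_p)^2$, so that
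$$
\int\frac\nu d\,\dd\eta\gtrsim\frac1\delta,\qquad\text{while}\qquad\int\nu\,\dd\eta\lesssim\delta^{-1/2}.
$$
This proves \eqref{ZT}, and also $|\lambda|\lesssim\delta^{1/2}$.

In Zone 2 we compute
$$
Zr=(r-r_2)\big(1+O(r_1^{-1})\big)-\beta,\qquad Zr_3=\beta\frac{r_3^2}{r_2^2}-\frac{r_3^2}{r_1},\qquad \frac{Za}{a-1}=1+O(r_1^{-1}).
$$
As $r\le r_1$ and $\delta/d\lesssim1/r$, this gives
$$
Z\log\nu=\frac32+\frac{\beta+Zr_3}{2d}+O\Big(\frac1r\Big)\ge\frac32+\frac1{4d}-\frac Cr .
$$
For the inequality, we used that $\beta+Zr_3\ge1/2$ where $\beta=1$, and that $1/d\lesssim1/r$ where $\beta<1$. When $d$ is smaller than a suitable constant, $C/r\le1/(8d)$. For the other values of $\eta$, $\nu/r\lesssim r_1^{1/2}$, which is negligible compared with $T\gtrsim r_1^{3/2}$. This proves \eqref{ZT}.

From \eqref{Znu} and \eqref{ZT} we obtain, in both zones, $\delta\lesssim|\lambda|\lesssim1$ and $|Z^2T|\lesssim|ZT|/\delta$. The bound on $Z\lambda=1-\lambda Z^2T/ZT$ follows.

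(ii) \emph{The density.} The factors $r_1-r_3$, $r_2-r_3$ and $R-r_3$ in \eqref{J} are at least $\delta$, and $\beta$ vanishes near $r_2=R$. So $|Zm|\lesssim m/\delta$. In Zone 1, $m\lesssim\delta^{1/2}$. In Zone 2, $m\lesssim\delta r_1^{-2}(R-r_2)^{-1/2}$. With (i), this proves \eqref{est2}.

By \eqref{rw}, at the observer and at the points of the orbit where $r\le r_+$, the derivatives $Zr$, $Zw$ and $ZL$ are $O(1/\delta)$. Hence $|Z\bar\chi|+|Zf_0|\lesssim1/\delta$.

(iii) \emph{The primitive.} Let
$$
\vartheta(\eta)=\frac1T\int_\eta^{\eta_0}\nu\,\dd\eta',
$$
so that $F(\vartheta(\eta),z)$ is the value of $f_0$ at the point $\eta$. Let $b$ be the $1$-periodic function equal to $1/2-\theta$ on $[0,1)$. Its derivative is the Dirac comb minus $1$. Therefore
\begin{align*}
\Psi(\theta,z)&=\int f_0\,b(\theta-\vartheta)\,\nu\,\dd\eta,\\
Z\Psi(\theta,z)&=\int Z(f_0\nu)\,b(\theta-\vartheta)\,\dd\eta+\int f_0\,Z\vartheta\,\nu\,\dd\eta-T\,(f_0Z\vartheta)\big|_{\vartheta=\theta\ (\mathrm{mod}\ 1)} .
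\end{align*}
The set of $\eta$ where $r\le r_+$ contains $\eta_0$, and the integral of $\nu$ over it is $O(\delta^{-1/2})$. In Zone 1 this follows from $T\lesssim\delta^{-1/2}$. In Zone 2 this set is an interval of length $O(r_1^{-1/2})$, on which $\nu\lesssim(r_1/\delta)^{1/2}$.

In Zone 2 we also have $|Z\eta_0|\lesssim r_1^{-1/2}$. Using \eqref{Znu}, we deduce in both zones that $T|Z\vartheta|\lesssim\delta^{-3/2}$ where $r\le r_+$. The two formulas above then give the last bound in \eqref{est1}.
\end{proof}

\subsection{Proof of Proposition \ref{propbdry}}

Let $\zeta$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We set
$$
\zeta_2=\zeta(r_1/N),\qquad \zeta_1=(1-\zeta_2)\,\zeta(T/N'),\qquad \zeta_0=1-\zeta_1-\zeta_2 .
$$
By Proposition \ref{propmin}, $\zeta_0$ has compact support in $D_R$, and it equals $1$ near $z_R$ if $N$ and $N'$ are large. For $i=1,2$, the function $\zeta_i$ is supported in Zone $i$, and $Z\zeta_i$ is bounded there.

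Work in Zone $i$, and put $A=\zeta_i\bar\chi m$. Let
$$
\mathcal D(\theta,z)=\operatorname{div}\big(A\lambda\Psi(\theta,\cdot)Z\big),
$$
the divergence being taken at fixed $\theta$ in the coordinates of the zone. Since $\partial_\theta\Psi=T(F-F_0)$ and $\lambda=T/ZT$, we have
\begin{equation}\label{ibp}
\operatorname{div}\big(A\lambda\Psi(t/T,z)Z\big)=\mathcal D(t/T,z)-tA\,\big(F(t/T,z)-F_0(z)\big).
\end{equation}
As $\operatorname{div}Z$ is bounded, \eqref{est1} gives $\sup_\theta|\mathcal D|\lesssim m|\lambda|\delta^{-3/2}$.

This bound is integrable. In Zone 1 it is $O(\delta^{-1/2})$ by \eqref{est2}; the zone is bounded, and $\delta$ increases with $X$ at a rate bounded below. In Zone 2 it is $O\big(\delta^{-1/2}r_1^{-2}(R-r_2)^{-1/2}\big)$; there $\partial_{r_2}\delta\ge1$, and $\delta\gtrsim1$ near $r_2=R$.

The left-hand side of \eqref{ibp} has integral zero. Indeed, by \eqref{est1} and \eqref{est2}, the flux through $\{\delta=h\}$ is $O(h^{1/2})$ in both zones. In Zone 2, the flux through $\{r_1=1/h\}$ is $O(h)$, and there is none through $\{r_2=R-h\}$ for small $h$, because $\beta$ vanishes there. Therefore
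$$
t\int A\,\big(F(t/T,z)-F_0(z)\big)=\int\mathcal D(t/T,z).
$$

It remains to see that the right-hand side tends to zero. By the integrable bound, we may restrict it to a compact set. There, $\mathcal D$ is continuous and has mean zero in $\theta$. So it is a uniform limit of trigonometric polynomials in $\theta$ with continuous coefficients and no constant term. Since $ZT\ne0$, the Riemann--Lebesgue lemma applies to each of their terms. This proves the proposition, and completes the proof of Theorem \ref{thouter}. \qed

\end{document}
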